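\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\Wr}{wr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGammaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}

\title{The rank of a basic coset geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giudici, Pearce and Praeger constructed thick flag-transitive geometries of unbounded rank for primitive groups of every O'Nan-Scott type. We bound the rank of any such geometry in terms of the socle $T^s$ of the group. The bound is linear in $s$ and, apart from parabolic actions, linear in the degree or Lie rank of $T$. For $\PSL_n(p^f)$ no action need be excluded, and the largest rank of a basic geometry has order $n+\omega(f)$. The main step is an optimal bound on irredundant bases. For a primitive simple group of Lie type of rank $\ell$ they have size $O(\ell^2)$, and size $O(\ell)$ unless the action is parabolic. The previous bound, due to Gill and Liebeck, was $O(\ell^8)$.
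\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The quotient theory developed in \cite{GLPP} reduces the study of flag-transitive geometries to that of certain `basic' pregeometries, and these are built from faithful primitive or quasiprimitive actions of a single group. One might hope that such a strong condition would limit the rank. Giudici, Pearce and Praeger \cite{GPP} showed that it does not: each of the eight O'Nan-Scott types of primitive groups occurs for thick flag-transitive geometries of every rank. They also gave an upper bound for one type, showing that an affine group of dimension $s$ allows rank at most $s+1$.

In this paper we give upper bounds for all eight types. The difficult case is that of groups of Lie type, where the problem is closely tied to the length of chains of point stabilisers. We determine the order of magnitude of the longest such chains. The terminology is explained in Section~\ref{prelim}.

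\subsection{Rank and socle}

Call a geometry \emph{$G$-primitive} if it is firm, $G$ is flag-transitive on it, and $G$ is faithful and primitive on the elements of each type. The \emph{$G^\Omega$-uniform} geometries of \cite{GPP}, for a primitive group $G$ on $\Omega$, are thick $G$-primitive geometries in which all these actions are permutationally isomorphic to the action on $\Omega$. The socle of $G$ has the form $T^s$ with $T$ simple, and the constructions in \cite{GPP} raise the rank by increasing either $s$ or the degree of an alternating group $T$. This suggests the following question.
\begin{center}\em
How large must the socle of a primitive group be if the group acts flag-transitively on a geometry of given rank?
\end{center}

For $T$ of Lie type over a field of order $p^f$, let $\ell$ be the rank of the building of $T$. Let $\omega(f)$ and $\pi(f)$ be the numbers of prime divisors of $f$, counted without and with multiplicity respectively. Put
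$$
d(T)=\begin{cases} m & \text{if } T=A_m,\\ \ell+\omega(f) & \text{if $T$ is of Lie type},\\ 1&\text{otherwise.}\end{cases}
$$
A primitive action is \emph{parabolic} if $T$ is of Lie type and a point stabiliser in $T^s$ is a direct product of parabolic subgroups. This happens only for types AS and PA. Throughout, $C$ and the constants implied by $O(\cdot)$ are absolute.

\begin{theorem}\label{main1}
Let $G$ be a finite primitive group on $\Omega$ with socle $T^s$. A $G^\Omega$-uniform geometry has rank at most $Cs\,d(T)$ if the action is not parabolic, and rank at most $Cs(\ell^2+\omega(f))$ if it is.
\end{theorem}

The examples in \cite{GPP} have rank linear in $s$ for fixed $T$, or linear in $m$ for fixed $s$. So they have the largest possible order of magnitude. For almost simple groups we may allow a different action on each type. A type is called parabolic if the action on its elements is.

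\begin{theorem}\label{main2}
Let $G$ be almost simple, with socle $T$ of Lie type.
\begin{itemize}
\item[(a)] A $G$-primitive geometry has at most $C(\ell+\omega(f))$ non-parabolic types, and rank at most $C(\ell^2+\omega(f))$.
\item[(b)] If $\PSL_n(p^f)\leq G\leq\PGammaL_n(p^f)$, then a $G$-primitive geometry has rank at most $C(n+\omega(f))$.
\item[(c)] There is a thick $T$-primitive geometry of rank at least $(\ell+\omega(f))/7$.
\end{itemize}
\end{theorem}

Thus, for a fixed field, no primitive geometry for $\PSL_n(q)$ exceeds the projective space in rank by more than a constant factor. We have not been able to extend part (b) to the other classical groups without a connectedness assumption; see Section~\ref{last}.

Both theorems rest on a result about permutation groups. Let $I(G)$ be the largest size of an irredundant base for $G$ and let $\Ht(G)$ be the height of $G$.

\begin{theorem}\label{main3}
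Let $G$ be a primitive almost simple group, with socle $T$ of Lie type. Put $\delta=2$ if the action is parabolic and $\delta=1$ otherwise. Then
$$
I(T)\leq C\ell^\delta,\qquad I(G)\leq C\ell^\delta+\pi(f),\qquad \Ht(G)\leq C\ell^\delta+\omega(f).
$$
In both cases the exponent $\delta$ is best possible.
\end{theorem}

The best bounds previously known, in terms of the untwisted rank $r$ (where $\ell\leq r\leq2\ell$), are $I(G)\leq177r^8+\pi(f)$, due to Gill and Liebeck \cite{GL}, and $\Ht(G)\leq177r^8+\omega(f)$, due to Harper \cite{Harper}. Gill and Liebeck observed that the exponent must be at least $2$. Theorem~\ref{main3} shows that it is exactly $2$, and that only parabolic actions are responsible. The relational complexity of $G$ is at most $\Ht(G)+1$ (see \cite{GLS}), so it obeys the same bounds. The use of independent sets to bound the rank of a geometry goes back at least to Cameron and Cara \cite{CC}, who treated symmetric groups.

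Like Gill and Liebeck, we describe point stabilisers by polynomial equations. They bound degrees of intersections inside the algebraic group, whose dimension is quadratic in $\ell$. We instead attach $2^k$ group elements to a chain of length $k$, and separate them by their effect on a bounded number of vectors, which have only $O(\ell)$ coordinates. This generic bound is proved in Section~\ref{generic} and applied in Section~\ref{lie}. It cannot work for stabilisers of subspaces, and in Section~\ref{subspaces} we use flag-transitivity instead. Section~\ref{subfield} contains the construction for Theorem~\ref{main2}(c), and the proofs are completed in Section~\ref{proofs}. The results depend on the classification of finite simple groups.

\section{Preliminaries}\label{prelim}

\subsection{Geometries}
We follow \cite{GPP}. A \emph{pregeometry} is a finite set of elements, each having a type, with a symmetric and reflexive incidence relation under which distinct elements of the same type are never incident. Its \emph{rank} is the number of types. A \emph{flag} is a set of pairwise incident elements, and a \emph{chamber} is a flag containing every type. A \emph{geometry} is a pregeometry in which each flag extends to a chamber. It is \emph{firm} (respectively \emph{thick}) if each non-maximal flag extends to at least two (respectively three) chambers. A group of type-preserving automorphisms is \emph{flag-transitive} if it is transitive on the flags with any given set of types. The O'Nan-Scott types are named as in \cite{Praeger}.

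\subsection{Irredundant and independent sequences}
A sequence $H_1,\ldots,H_k$ of subgroups of a finite group $G$ is \emph{irredundant} if there are elements $x_j\in G\setminus H_j$ with $x_j\in H_i$ for all $i<j$. It is \emph{independent} if they can be chosen with $x_j\in H_i$ for all $i\neq j$. We call the $x_j$ \emph{witnesses}. Both properties pass to subsequences, and an independent sequence is irredundant in any order.

Let $\lambda(G)$ and $\mu(G)$ be the greatest lengths of an irredundant and of an independent sequence. Then $\lambda(G)$ is the length of a longest subgroup chain, and $\mu(G)\leq\lambda(G)\leq\log_2|G|$. By \cite{CST}, $\lambda(S_m)\leq3m/2$. For a permutation group, $I(G)$ and $\Ht(G)$ are the greatest lengths of an irredundant and of an independent sequence of point stabilisers.

\begin{lemma}\label{chamber}
If $G$ is flag-transitive on a firm geometry, then the stabilisers of the elements of a chamber are independent. In particular, a $G^\Omega$-uniform geometry has rank at most $\Ht(G)$.
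\end{lemma}
\begin{proof}
For each type $j$ there is a second chamber which differs from the given one only in type $j$. Any element mapping the first to the second is a witness.
\end{proof}

Part (b) of the next lemma extends an argument of Harper \cite{Harper} for cyclic quotients.

\begin{lemma}\label{normal}
Let $N\trianglelefteq G$ and $H_1,\ldots,H_k\leq G$.
\begin{itemize}
\item[(a)] If the $H_i$ are irredundant, then after deleting at most $\lambda(G/N)$ of them the groups $H_i\cap N$ are irredundant in $N$.
\item[(b)] If the $H_i$ are independent, then after deleting at most $\mu(G/N)$ of them the groups $H_i\cap N$ are independent in $N$.
\end{itemize}
In particular $\mu(G)\leq\mu(N)+\mu(G/N)$.
\end{lemma}
\begin{proof}
Part (a): At each step of the chain $G>H_1>H_1\cap H_2>\cdots$, either the intersection with $N$ or the image in $G/N$ becomes smaller.

Part (b): Let $J$ be a minimal set of indices for which $B=\bigcap_{j\in J}H_j$ satisfies $B\cap N\leq H_i$ for all $i$. By minimality the groups $H_j\cap N$ with $j\in J$ are independent in $N$. The groups $B\cap H_i$ with $i\notin J$ are independent in $B$ and contain $B\cap N$. Hence their images in $B/(B\cap N)$, which embeds in $G/N$, are independent.
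\end{proof}

\subsection{Groups of Lie type}
Let $K=\overline{\F}_p$. Write a simple group of Lie type over $\F_q$, where $q=p^f$, as $T=O^{p'}(X_\sigma)$. Here $X$ is a simple algebraic group of adjoint type over $K$ and $\sigma$ is a Steinberg endomorphism. We have $|X_\sigma:T|\leq2\ell+2$, and $\Aut(T)/X_\sigma$ has a cyclic normal subgroup of order $f$ and index at most $6$. For a cyclic group of order $f$ we have $\lambda=\pi(f)$ and $\mu=\omega(f)$. Thus
\begin{equation}\label{out}
\lambda(\Out T)\leq\pi(f)+O(\ell),\qquad \mu(\Out T)\leq\omega(f)+O(\ell).
\end{equation}

We call $H<T$ a \emph{primitive stabiliser} if $H=M\cap T$, where $M$ is a core-free maximal subgroup of an almost simple group with socle $T$. We shall often use the following observation.
\begin{equation}\label{closure}
\text{If $H\leq H^*<T$ and $M$ normalises $H^*$, then $H^*=H$.}
\end{equation}
Indeed $H^*M$ is a subgroup which contains $M$ and meets $T$ in $H^*$, so it equals $M$.

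\section{A generic bound}\label{generic}

Let $H_1,\ldots,H_k$ be an irredundant sequence with witnesses $x_1,\ldots,x_k$. For $\epsilon\in\{0,1\}^k$ put
$$x_\epsilon=x_k^{\epsilon_k}\cdots x_2^{\epsilon_2}x_1^{\epsilon_1}.$$
The count in the next proof is adapted from the bound on zero-patterns of polynomials given by R\'onyai, Babai and Ganapathy \cite{RBG}.

\begin{lemma}\label{tree}
Suppose that there are points $u_\epsilon\in K^N$, for $\epsilon\in\{0,1\}^k$, with the following property. For each $j$, each coset $H_jg$ and each $\epsilon$ with $x_\epsilon\notin H_jg$, some polynomial of degree at most $d$ is non-zero at $u_\epsilon$ and vanishes at every $u_\eta$ with $x_\eta\in H_jg$. Then $k\leq2N\log_2(6d)$.
\end{lemma}
\begin{proof}
Since $x_{j+1},\ldots,x_k\in H_j$, we have $H_jx_\epsilon=H_jx_j^{\epsilon_j}\cdots x_1^{\epsilon_1}$. Define
$$D_j(\epsilon)=H_j\,x_j^{1-\epsilon_j}x_{j-1}^{\epsilon_{j-1}}\cdots x_1^{\epsilon_1}.$$
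This coset does not contain $x_\epsilon$, because $x_j\notin H_j$. It contains $x_\eta$ whenever $j$ is the first coordinate in which $\eta$ and $\epsilon$ differ.

Let $F_\epsilon$ be the product of the $k$ polynomials given by the hypothesis for $\epsilon$ and the cosets $D_1(\epsilon),\ldots,D_k(\epsilon)$. Then $F_\epsilon(u_\eta)\neq0$ if and only if $\eta=\epsilon$. So the $F_\epsilon$ are $2^k$ linearly independent polynomials of degree at most $kd$, and
$$2^k\leq\binom{kd+N}{N}\leq\left(\frac{e(kd+N)}{N}\right)^N.$$
Put $c=k/N$. We may assume that $c\geq4$, so that $c\leq2^{c/2}$. Then $2^c\leq e(cd+1)\leq6cd\leq6d\cdot2^{c/2}$, and hence $c\leq2\log_2(6d)$.
\end{proof}

\begin{corollary}\label{poly}
Let a finite group act linearly on a $K$-space $E$ of dimension $N$. Suppose that each term of an irredundant sequence $H_1,\ldots,H_k$ is the pointwise stabiliser of a set of polynomial functions on $E$ of degree at most $d$. Then $k\leq2N\log_2(6d)$.
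\end{corollary}
\begin{proof}
Choose a function $y_j$ in the $j$th set which is not fixed by $x_j$. Replacing $H_j$ by the stabiliser of $y_j$ leaves the sequence irredundant, with the same witnesses. Now two elements $g,g'$ give the same function $u\mapsto y_j(gu)$ if and only if $H_jg=H_jg'$. As $K$ is infinite, there is a point $u\in E$ at which, for every $j$, the distinct functions of this form take distinct values. Apply Lemma~\ref{tree} with $u_\epsilon=x_\epsilon u$, using the polynomial $y_j-y_j(gu)$ for the coset $H_jg$.
\end{proof}

We shall apply this with $\dim V=n$ and
$$E=V\oplus V\oplus V^*\oplus V^*.$$
Elements of $\End(V)$ and of $\End(V)\otimes\End(V)$ are polynomial functions on $E$ of degree $2$ and $4$ respectively, and scalar matrices fix them. For $N=4n$ and $d=4$ the bound in Corollary~\ref{poly} is less than $37n$.

\section{Groups of Lie type and proof of Theorem \ref{main3}}\label{lie}

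\subsection{Centralisers}

\begin{lemma}\label{cent}
Let $A_1,\ldots,A_k\leq\Aut(T)$ and suppose that $C_T(A_1),\ldots,C_T(A_k)$ is irredundant.
\begin{itemize}
\item[(a)] If the $A_i$ all have the same image in $\Aut(T)/X_\sigma$, then $k=O(\ell)$.
\item[(b)] If the sequence is independent, then $k\leq\omega(f)+O(\ell)$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $A=\langle A_1,\ldots,A_c\rangle$ has the same image modulo $X_\sigma$ as $\langle A_1,\ldots,A_k\rangle$. In (a) we may take $c=1$. In (b) we may reorder the sequence so that $c$ is as small as possible. Then the subgroups of $\Aut(T)/X_\sigma$ generated by all but one of $A_1,\ldots,A_c$ are independent, so $c\leq\mu(\Aut(T)/X_\sigma)\leq\omega(f)+2$.

For $j>c$ choose $a_j\in A_j$ not centralised by the witness $x_j$, and $w_j\in A$ with $b_j=a_jw_j\in X_\sigma$. Since $x_j$ centralises $A$, it commutes with $b_i$ for $c<i<j$ but not with $b_j$. So the groups $C_T(b_j)$ with $j>c$ are irredundant.

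Embed $X$ in $\PGL(V)$ with $\dim V=O(\ell)$, using the natural module if $T$ is classical and the adjoint module otherwise. The centraliser of $b_j$ in $\PGL(V)$ is the stabiliser of the tensor $b_j\otimes b_j^{-1}$. Hence $k-c=O(\ell)$ by Corollary~\ref{poly}.
\end{proof}

If a primitive stabiliser $H$ is centralised by a non-trivial automorphism of $T$, then $H=C_T(C_{\Aut(T)}(H))$ by \eqref{closure}. In this case we say that $H$ is a \emph{centraliser}.

\subsection{Groups of bounded rank}
In this subsection `bounded' means bounded in terms of the root system of $X$, and the degree of a regular function on $X$ refers to the matrix entries of the adjoint representation. We use the following form of results of Larsen and Pink \cite[Theorem~0.5 and Section~3]{LP}; see also \cite{BD}. There is a bounded integer $D\geq1$ such that, if no non-zero regular function of degree at most $D$ vanishes on a finite subgroup $H\leq X$, then $O^{p'}(X_F)\leq H\leq X_F$ for some Steinberg endomorphism $F$. Moreover no such function vanishes on $T$ unless $q$ is bounded.

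\begin{lemma}\label{bounded}
Unless $q$ is bounded, every primitive stabiliser $H=M\cap T$ is either a centraliser or the set of common zeros in $T$ of some regular functions of bounded degree.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the space of regular functions of degree at most $D$ which vanish on $H$.

Suppose that $\mathcal I\neq0$. Its set $Y$ of common zeros is the stabiliser of $\mathcal I$ under right translation. So $Y$ is a subgroup containing $H$ but not $T$. By \eqref{closure}, $H=\bigcap_{m\in M}(Y\cap T)^m$. Each automorphism of $T$ is induced by a composite of an inner automorphism of $X$, a power of the standard Frobenius map, and one of boundedly many graph automorphisms or special isogenies. The first two kinds preserve the degrees of the defining equations of a subgroup. Hence each $(Y\cap T)^m$ is defined by equations of bounded degree.

Suppose that $\mathcal I=0$, and let $F$ be as above. The commutator of $F$ and $\sigma$ is an automorphism of algebraic groups which centralises $H$. Its fixed points are defined by linear equations, so it is trivial. Thus $F$ induces an automorphism of $T$ which centralises $H$. This automorphism is non-trivial, since otherwise $T\leq O^{p'}(X_F)\leq H$.
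\end{proof}

\subsection{Classical groups}
Now let $T$ be classical of large dimension $n$. Let $\hat T\leq\GL(V)$ be the corresponding quasisimple matrix group, where $V=K^n$, and define $E$ as in Section~\ref{generic}. We identify subgroups of $T$ with their preimages in $\hat T$. Every automorphism of $T$ is induced by semilinear bijections of $E$ and of $\End(V)$. The non-trivial composition factors of $\End(V)$ have dimension greater than $n^2/3$. Since $T$ is perfect, it follows that
\begin{equation}\label{small}
\text{a $T$-invariant subspace of $\End(V)$ of dimension at most $n^2/3$ is scalar.}
\end{equation}

\begin{lemma}\label{classes}
For large $n$, a primitive stabiliser $H=M\cap T$ satisfies one of the following.
\begin{itemize}
\item[(P)] $H$ is parabolic.
\item[(C)] $H$ is a centraliser.
\item[(F)] $H$ is the pointwise stabiliser of a set of polynomial functions on $E$ of degree at most $4$.
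\item[(S)] $\lambda(H)=O(n)$.
\item[(D)] $H$ is the intersection of the stabilisers of some subspaces of $\End(V)$, and it has a normal subgroup $L$ of index $O(n)$ with the following property. There is a polynomial map $\Phi:K^N\to\End(V)^2$ of degree at most $d$, where $N\log(2d)=O(n)$, such that every element of $L$ is represented by a matrix $x$ with $(x,x^{-1})$ in the image of $\Phi$.
\end{itemize}
\end{lemma}
\begin{proof}
By Aschbacher's theorem \cite{Asch}, in the form \cite[Theorem~1.2.1]{KL}, $M$ lies in one of the classes $\C_1,\ldots,\C_8,\mathcal S$. To obtain (F) it is enough to find one function of degree at most $4$ which is fixed by $H$ but not by $T$. For then \eqref{closure} applies to the stabiliser of all the functions of degree at most $4$ fixed by $H$.

\medskip\noindent
\emph{Class $\C_1$.} If $H$ is not parabolic, it fixes either a non-trivial projection in $\End(V)$ or, in characteristic $2$, a non-singular vector. So (F) holds.

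\medskip\noindent
\emph{Classes $\C_2$ and $\C_3$.} Over $K$, the group $H$ permutes the projections $e_1,\ldots,e_t$ of a direct sum decomposition of $V$ with $t\geq2$. So it fixes $y=\sum_ae_a\otimes e_a$. Viewed as a linear map $\End(V)^*\to\End(V)$, the tensor $y$ has a non-scalar image of dimension at most $n$. By \eqref{small} it is not fixed by $T$, and (F) holds.

\medskip\noindent
\emph{Classes $\C_4$ and $\C_7$.} Here $H$ permutes a set of matrix subalgebras of $\End(V)$, of total dimension at most $2n$. These are the algebra of a smaller tensor factor for $\C_4$, and the algebras of all the factors for $\C_7$. For a matrix algebra with matrix units $E_{ab}$, the tensor $\sum_{a,b}E_{ab}\otimes E_{ba}$ is invariant under all automorphisms. Let $y$ be the sum of these tensors over our set. Then $H$ fixes $y$, and the image of $y$ contains a matrix unit $E_{12}$. Again (F) holds by \eqref{small}.

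\medskip\noindent
\emph{Classes $\C_5$ and $\C_8$.} If $T$ is symplectic, $p=2$ and $H$ is orthogonal, then $H$ fixes a quadratic form and (F) holds. Otherwise $H$ is centralised by the automorphism of $T$ defined by the subfield structure or the form that it preserves. So (C) holds.

\medskip\noindent
\emph{Class $\C_6$.} Here $\log|H|=O(\log^2n)$, so (S) holds.

\medskip\noindent
\emph{Class $\mathcal S$.} Now $H$ is almost simple, and its socle $L$ acts irreducibly on $V$. If $L=A_m$ then $m\leq n+2$ by \cite[Proposition~5.3.7]{KL}. If $L$ is sporadic, or of Lie type in characteristic other than $p$, then $\log|H|=O(\log^2n)$ by \cite[Theorem~5.3.9]{KL}. In these cases (S) holds.

So suppose that $L$ is of Lie type in characteristic $p$. Let $Y$ be the corresponding simply connected algebraic group, of rank $r$. By Steinberg's theorems \cite[Section~5.4]{KL}, $V$ is a tensor product of Frobenius twists of non-trivial restricted irreducible $Y$-modules $V_1,\ldots,V_t$, where $t\leq\log_2n$. Thus each element of $L$ is represented by a matrix $\rho_1(y_1)\otimes\cdots\otimes\rho_t(y_t)$, where $y_i\in Y$ and $\rho_i$ is the representation on $V_i$. By the definition of $\mathcal S$, the module $V$ is not a natural module for $L$. We construct $\Phi$ in two cases.

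Suppose that $r\leq n^{2/5}$. Every element of $Y$ is a product of $O(r^2)$ root elements, for a fixed sequence of roots. The coefficients of the restricted highest weight of $V_i$ are less than $n$, so a root element acts on $V_i$ by a polynomial of degree $O(rn)$ in its parameter. Taking these parameters as variables gives $N=O(n^{4/5}\log n)$ and $d=n^{O(1)}$.

Suppose that $r>n^{2/5}$, so that $Y$ is classical and $n<r^{5/2}$. By L\"ubeck \cite[Theorem~5.1]{Lub}, a non-trivial restricted irreducible module of dimension at most $r^3/8$ is either the natural module or its dual, or a composition factor, of dimension at least $r^2/3$, of a tensor product of two such modules. Hence $n\geq r^2/3$, and $V$ is a subquotient of $U_1\otimes U_2$, where $U_1,U_2$ are twists of the natural module or its dual. Take as variables the entries of the matrices on $U_1,U_2$ and of their inverses. This gives $N=O(r^2)=O(n)$ and $d=2$.

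In both cases $r=O(\sqrt n)$. The field automorphisms of $L$ which preserve $V$ shift the set of $t$ Frobenius twists cyclically, so there are $O(t)$ of them. Allowing for diagonal and graph automorphisms, we get $|H:L|=O(\sqrt n\log n)$.

Finally, the Lie algebra of $Y$ acts irreducibly on $V_1$, since $V_1$ is restricted. Its image, after twisting, gives a non-scalar $L$-invariant subspace of $\End(V)$ of dimension $O(n)$. The sum of the images of this subspace under $H$ has dimension $O(n^{3/2}\log n)$, so it is not $T$-invariant, by \eqref{small}. By \eqref{closure}, $H$ is the intersection of the stabilisers of all the $H$-invariant subspaces of $\End(V)$. Thus (D) holds.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

\begin{proposition}\label{key}
Let $H_1,\ldots,H_k$ be an irredundant sequence of primitive stabilisers in $T$. Put $\delta=1$ if none of them is parabolic and $\delta=2$ otherwise.
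\begin{itemize}
\item[(a)] If the $H_i$ are conjugate in $T$, then $k=O(\ell^\delta)$.
\item[(b)] If the $H_i$ are independent, then $k\leq\omega(f)+O(\ell^\delta)$.
\end{itemize}
\end{proposition}
\begin{proof}
The terms which are centralisers are bounded as required by Lemma~\ref{cent}. We show that any irredundant sequence of other terms has length $O(\ell^\delta)$.

Suppose first that $\ell$ is bounded. If $q$ is bounded then so is $|T|$. Otherwise Lemma~\ref{bounded} applies. The space of functions of bounded degree which vanish on $H_1\cap\cdots\cap H_j$ then increases strictly with $j$, and so $k$ is bounded.

So let $T$ be classical of large dimension $n\leq2\ell+2$. We may treat the cases of Lemma~\ref{classes} separately. A parabolic subgroup is the intersection of $\hat T$ with a subspace of $\End(V)$, so in case (P) we have $k\leq n^2$. In case (F), $k<37n$ by Corollary~\ref{poly}. In case (S), $k\leq1+\lambda(H_1)=O(n)$.

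In case (D), take $L$ and $\Phi$ for $H_1$. The groups $H_1\cap H_j$ with $j\geq2$ are irredundant in $H_1$. By Lemma~\ref{normal}(a), after deleting $O(\log n)$ terms we may choose all the witnesses in $L$. Then each $x_\epsilon$ lies in $L$, so it is represented by $\Phi(u_\epsilon)$ for some $u_\epsilon\in K^N$. The coset $H_jg$ is defined by conditions $x^{-1}Wx\subseteq g^{-1}Wg$, for certain subspaces $W$ of $\End(V)$. These are homogeneous equations, bilinear in $x$ and $x^{-1}$. Composing them with $\Phi$ shows that Lemma~\ref{tree} applies with degree $2d$. Hence $k=O(N\log(2d))+O(\log n)=O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The point stabilisers in $T$ are conjugate primitive stabilisers. So $I(T)=O(\ell^\delta)$ by Proposition~\ref{key}(a). Lemma~\ref{normal} gives $I(G)\leq I(T)+\lambda(G/T)$ and $\Ht(G)\leq I(T)+\mu(G/T)$, and the other two bounds follow from \eqref{out}.

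For sharpness, let $T=\PSL_{2m}(q)$ act on $m$-dimensional subspaces, and take a basis $v_1,\ldots,v_m,z_1,\ldots,z_m$. The $m^2$ subspaces
\begin{equation}\label{rook}
W_{ab}=\langle v_a\rangle+\langle z_c\mid c\neq b\rangle
\end{equation}
have independent stabilisers, a witness for $W_{ab}$ being the transvection $v_a\mapsto v_a+z_b$. So $\Ht(T)\geq m^2$. (Compare the examples in \cite[Section~5]{GL}.) For a non-parabolic example, let an orthogonal group $T$ of large odd dimension $n$ act on an orbit of non-singular points. The degree is less than $q^n$ and $|T|>q^{n^2/3}$, so every base has size at least $n/3$. Hence $\Ht(T)\geq n/3$.
\end{proof}

\section{Subspace geometries}\label{subspaces}

The subspaces \eqref{rook} show that independence alone cannot give Theorem~\ref{main2}(b). In this section $V=\F_q^n$. Call a triple of subspaces \emph{rigid} if all triples having the same dimensions, and the same dimensions of pairwise intersections, also have the same dimension of sum and the same dimension of intersection.

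\begin{lemma}\label{triple}
Let $U_1,U_2,U_3$ be a rigid triple.
\begin{itemize}
\item[(a)] One of the $U_i$ lies in the sum of the other two, and one contains the intersection of the other two.
\item[(b)] If the $U_i$ do not generate a distributive lattice, then some two have sum $V$ and some two have intersection $0$.
\end{itemize}
\end{lemma}
\begin{proof}
By the classification of triples of subspaces \cite{Gabriel}, $V$ is a direct sum of pieces of dimension $1$ or $2$, such that each $U_i$ is the sum of its intersections with the pieces. The $U_i$ meet each $2$-dimensional piece in three distinct points, and they generate a distributive lattice if there is no such piece.

Part (a): If no $U_i$ lies in the sum of the other two, then for each $i$ there is a piece $\langle v_i\rangle$ lying in $U_i$ only. Replace $v_1$ by $v_2+v_3$ in $U_1$. This leaves the dimensions of the $U_i$ and of their pairwise intersections unchanged, but it decreases their sum, a contradiction. The second assertion follows by taking annihilators in $V^*$, which again form a rigid triple.

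Part (b): There is a $2$-dimensional piece $P$. If $U_1+U_2+U_3\neq V$, then some piece $\langle v\rangle$ lies in no $U_i$. Replace $U_1\cap P$ by $\langle v\rangle$ in $U_1$. This preserves the same dimensions but increases the sum, a contradiction. So the sum is $V$, and by (a) two of the $U_i$ already span $V$. The other assertion is dual.
\end{proof}

\begin{proposition}\label{linear}
Let $\PSL_n(q)\leq G\leq\PGammaL_n(q)$. A $G$-primitive geometry has $O(n+\omega(f))$ parabolic types.
\end{proposition}
\begin{proof}
We identify the elements of each parabolic type with the subspaces of some fixed dimension. Let $W_1,\ldots,W_k$ be the elements of parabolic type in a chamber. The orbit of a pair of subspaces under $G$ is determined by their dimensions and the dimension of their intersection. So a triple having the same such dimensions as $W_i,W_j,W_l$ is a flag, and by flag-transitivity it is an image of $W_i,W_j,W_l$. Thus any three of the $W_i$ form a rigid triple. By Lemma~\ref{chamber} there are semilinear maps $x_i$ which move $W_i$ and fix every other $W_j$.

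Among the $W_i$ choose a maximal collection of disjoint pairs $\{W_i,W_j\}$ with $V=W_i\oplus W_j$. The groups $G_{W_i}\cap G_{W_j}$ for these pairs are independent, and each meets $\PSL_n(q)$ in the stabiliser of a projection. By Lemma~\ref{normal}(b), \eqref{out} and Corollary~\ref{poly}, there are $O(n+\omega(f))$ pairs.

Divide the remaining $W_i$ into three classes, according as their dimension is less than, equal to, or greater than $n/2$. In the first two classes no two members span $V$, and in the third no two meet trivially. So by Lemma~\ref{triple}(b), any three members of one class generate a distributive lattice. We show that each class has at most $2n$ members.

\medskip\noindent
\textbf{Claim}: \emph{each class generates a distributive lattice.}

\medskip\noindent
By J\'onsson's criterion \cite{Jonsson}, it is enough to prove that
$$(A_1+\cdots+A_a)\cap B\subseteq(A_1\cap B)+\cdots+(A_a\cap B),\qquad B=B_1\cap\cdots\cap B_b,$$
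for members $A_i,B_j$ of the class. By repeated use of Lemma~\ref{triple}(a), the sum of the $A_i$ is the sum of two of them, and likewise for the intersection of the $B_j$. So we may take $a=b=2$. If $B\subseteq A_1$ there is nothing to prove. Otherwise Lemma~\ref{triple}(a) allows us to assume that $A_1\cap B_1\subseteq B_2$. Using the distributivity of $A_1,A_2,B_1$ and then the modular law, we get
$$(A_1+A_2)\cap B=\big((A_1\cap B_1)+(A_2\cap B_1)\big)\cap B_2=(A_1\cap B)+(A_2\cap B).$$
This proves the claim.

\medskip
It follows that $V$ has a basis such that each $W_i$ in the class is spanned by basis vectors. Assign to $W_i$ a basis vector $v\in W_i$ with $x_iv\notin W_i$. Suppose that the same $v$ is assigned to $W_i$, $W_j$ and $W_l$. Then $x_iv$ lies in $W_j\cap W_l$ but not in $W_i$, and similarly for $x_jv$ and $x_lv$. This contradicts Lemma~\ref{triple}(a). So each basis vector is assigned at most twice, and the class has at most $2n$ members.
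\end{proof}

\section{A subfield construction}\label{subfield}

Subfield subgroups give large minimal generating sets (see \cite{Harper}). We show that they also give flag-transitive geometries.

\begin{constr}\label{constr}
{\em Let $T=O^{p'}(X_\sigma)$. Let $R$ consist of all but one of the prime divisors of $f$ which exceed $2\ell+2$, and suppose that $R\neq\emptyset$. Let $e$ be the product of the primes in $R$. As $e$ is coprime to $6$, we have $\sigma=\rho^e$ for a Steinberg endomorphism $\rho$ defining a group of the same type over a field of order $q^{1/e}\geq32$. Then $\rho$ induces an automorphism of $X_\sigma$ of order $e$. For $r\in R$, the elements of type $r$ are the $X_\sigma$-conjugates of $\rho_r=\rho^{e/r}$ in $X_\sigma\rtimes C_e$. Two elements of different types are incident if they commute.}
\end{constr}

\begin{lemma}\label{constrlem}
Construction {\em\ref{constr}} yields a thick $T$-primitive geometry of rank $|R|$.
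\end{lemma}
\begin{proof}
Let $\{\tau_r\mid r\in R'\}$ be a flag, and let $c$ be the product of the primes in $R'$. The flag generates a cyclic group of order $c$, which has a generator $g\rho^{e/c}$ with $g\in X_\sigma$. By the Lang--Steinberg theorem, $g\rho^{e/c}=h^{-1}\rho^{e/c}h$ in $X\rtimes\langle\rho\rangle$ for some $h\in X$. Taking $c$th powers gives $\sigma=h^{-1}\sigma h$, so $h\in X_\sigma$. Hence $\tau_r=h^{-1}\rho_rh$ for all $r\in R'$. Thus we have a geometry on which $X_\sigma$ is flag-transitive, with chamber stabiliser $X_\rho$.

The group $X_\sigma/T$ has order at most $2\ell+2$, so its order and that of its automorphism group are coprime to $e$. It is a quotient of a $\rho$-invariant abelian subgroup of $X_\sigma$ of order coprime to $e$, namely a Hall subgroup of a maximal torus. By coprime action $X_\sigma=X_\rho T$, and so $T$ is flag-transitive.

The stabiliser $C_T(\rho_r)$ is a subfield subgroup for a field extension of prime degree, so it is maximal in $T$ by \cite{BGL}. The flag obtained by omitting type $r$ from the standard chamber has stabiliser $C_T(\rho^r)$. Comparing Sylow $p$-subgroups shows that $|C_T(\rho^r):C_T(\rho)|\geq3$. So the geometry is thick.
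\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main2}]
Part (a): By Lemma~\ref{chamber}, the stabilisers of the elements of a chamber are independent, and so are those of non-parabolic type. Apply Lemma~\ref{normal}(b), \eqref{out} and Proposition~\ref{key}(b) to each of these two sequences.

Part (b): Combine part (a) with Proposition~\ref{linear}.

Part (c): The building of $T$ is a thick $T$-primitive geometry of rank $\ell$, which suffices if $\omega(f)\leq6\ell$. Otherwise Lemma~\ref{constrlem} gives rank at least $\omega(f)-2\ell-3\geq\omega(f)-5\ell\geq(\ell+\omega(f))/7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma~\ref{chamber} it is enough to prove the stated bounds for $\Ht(G)$. Let $N=T^s$ be the socle.

\medskip\noindent
\textsc{Type HA}: As observed in \cite{GPP}, points with independent stabilisers are affinely independent. So $\Ht(G)\leq s+1$.

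\medskip
For the other types $G/N\leq\Out(T)\Wr S_s$. Lemma~\ref{normal}(b) and \eqref{out} give
$$\Ht(G)\leq\Ht(N)+s\,\mu(\Out T)+3s/2=\Ht(N)+O(s\,d(T)).$$
If $T$ is alternating or sporadic (including the Tits group), then $\Ht(N)\leq s\lambda(T)=O(s\,d(T))$. So assume that $T$ is of Lie type.

Consider an independent sequence in a direct power $T^t$, each term of which is a direct product of subgroups of the factors. Each witness fails to lie in its own term in some coordinate, and the indices assigned in this way to one coordinate give an independent sequence in $T$. We use this in two of the remaining cases.

\medskip\noindent
\textsc{Type TW}: Here $N$ is regular, so $\Ht(N)=1$.

\medskip\noindent
\textsc{Types AS and PA}: Here $N$ acts coordinatewise on $\Delta^s$, where $T$ is the socle of a primitive almost simple group on $\Delta$. By Theorem~\ref{main3}, $\Ht(N)\leq s\,I(T^\Delta)=O(s\ell^\delta)$.

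\medskip\noindent
\textsc{Types HS, HC, SD and CD}: A point stabiliser $N_\alpha\cong T^t$ is a product of $t\leq s$ diagonal subgroups. For any point $\beta$, the group $N_\alpha\cap N_\beta$ is a direct product of centralisers in $T$ of subgroups of $T$. By Lemma~\ref{cent}(a), $\Ht(N)\leq1+O(s\ell)$.
\end{proof}

\section{Parabolic types for the other classical groups}\label{last}

For unitary, symplectic and orthogonal groups, and for linear groups extended by a duality, our bound on the number of parabolic types is quadratic. It is sharp for the height in general, but we do not know whether it is attained by a geometry. The proof of Proposition~\ref{linear} does not carry over, because a triple of totally singular subspaces has further invariants.

\begin{remark}
For a simple classical group $T$ of dimension $n$, the gap closes if the geometry is residually connected. The stabilisers of the co-rank $1$ flags in a chamber then generate $T$. By a theorem of Blumenthal and First \cite{BF}, correcting one of Laffey, every generating set of the algebra of $n\times n$ matrices has a generating subset of size at most $2n-1$. So at most $2n-1$ of these stabilisers generate an irreducible subgroup. This subgroup fixes the element of the chamber of each remaining type, so the remaining types are non-parabolic. By Theorem~\ref{main2}(a) the rank is $O(\ell+\omega(f))$.
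\end{remark}

\begin{question}
Let $G$ be an almost simple classical group. Does every $G$-primitive geometry have rank $O(\ell+\omega(f))$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Asch}
M.~Aschbacher, On the maximal subgroups of the finite classical groups. \emph{Invent. Math.} 76:469--514, 1984.

\bibitem{BD}
J.~Bajpai and D.~Dona, A CFSG-free explicit Jordan's theorem over arbitrary fields. arXiv:2411.11632.

\bibitem{BF}
Y.~Blumenthal and U.~A.~First, Irredundant generating sets for matrix algebras. arXiv:2503.19387.

\bibitem{BGL}
N.~Burgoyne, R.~Griess and R.~Lyons, Maximal subgroups and automorphisms of Chevalley groups. \emph{Pacific J. Math.} 71:365--403, 1977.

\bibitem{CC}
P.~J.~Cameron and P.~Cara, Independent generating sets and geometries for symmetric groups. \emph{J. Algebra} 258:641--650, 2002.

\bibitem{CST}
P.~J.~Cameron, R.~Solomon and A.~Turull, Chains of subgroups in symmetric groups. \emph{J. Algebra} 127:340--352, 1989.

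\bibitem{Gabriel}
P.~Gabriel, Unzerlegbare Darstellungen I. \emph{Manuscripta Math.} 6:71--103, 1972.

\bibitem{GL}
N.~Gill and M.~W.~Liebeck, Irredundant bases for finite groups of Lie type. \emph{Pacific J. Math.} 322:281--300, 2023.

\bibitem{GLS}
N.~Gill, B.~Lod\`a and P.~Spiga, On the height and relational complexity of a finite permutation group. \emph{Nagoya Math. J.} 246:372--411, 2022.

\bibitem{GLPP}
M.~Giudici, C.~H.~Li, G.~Pearce and C.~E.~Praeger, Basic and degenerate pregeometries. arXiv:1009.0075.

\bibitem{GPP}
M.~Giudici, G.~Pearce and C.~E.~Praeger, Basic coset geometries. \emph{J. Algebraic Combin.} 36, 2012. arXiv:1010.0481.

\bibitem{Harper}
S.~Harper, The maximal size of a minimal generating set. \emph{Forum Math. Sigma} 11, 2023. arXiv:2303.09509.

\bibitem{Jonsson}
B.~J\'onsson, Distributive sublattices of a modular lattice. \emph{Proc. Amer. Math. Soc.} 6:682--688, 1955.

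\bibitem{KL}
P.~Kleidman and M.~Liebeck, \emph{The subgroup structure of the finite classical groups}. London Math. Soc. Lecture Note Ser. 129, Cambridge University Press, 1990.

\bibitem{LP}
M.~J.~Larsen and R.~Pink, Finite subgroups of algebraic groups. \emph{J. Amer. Math. Soc.} 24:1105--1158, 2011.

\bibitem{Lub}
F.~L\"ubeck, Small degree representations of finite Chevalley groups in defining characteristic. \emph{LMS J. Comput. Math.} 4:135--169, 2001.

\bibitem{Praeger}
C.~E.~Praeger, Finite quasiprimitive graphs. In \emph{Surveys in combinatorics, 1997}, London Math. Soc. Lecture Note Ser. 241, 65--85. Cambridge University Press, 1997.

\bibitem{RBG}
L.~R\'onyai, L.~Babai and M.~K.~Ganapathy, On the number of zero-patterns of a sequence of polynomials. \emph{J. Amer. Math. Soc.} 14:717--735, 2001.

\end{thebibliography}
\end{document}
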